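\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\meff}{m_{\mathrm{eff},n}}
\newcommand{\cU}{\mathcal{U}}

\title{\bf A short proof of the uniform rates for mean estimation in spatial functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

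\begin{document}
\maketitle

\begin{abstract}
When spatially dependent curves are measured at random times, the error of a spline estimator of their mean depends on two sample sizes: the number of measurements and an effective number of curves. Dette and Hu (2026) established uniform convergence rates that separate the two. We give a short proof of their result. Given the observation times, each coordinate of the score is sub-Gaussian, with variance bounded by a nonnegative quadratic form in independent variables. An elementary induction bounds the moments of this form. The argument needs no truncation, no integrals of the latent field, no concentration inequality in Hilbert space and no population projection. It covers the pooled, local-kernel and tensor-product estimators. It also gives a smaller remainder term and requires no decay rate for the mixing coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

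Measuring each curve more often improves an estimate of a functional mean only until the variation between curves dominates the error. For curves recorded at nearby locations this happens sooner, because each new location supplies fresh measurements of a trajectory that resembles its neighbours. A useful error bound must therefore charge spatial dependence to the number of curves and leave the number of measurements intact. For a variance this is a direct calculation. The present paper asks: {\it Can the corresponding bound in the supremum norm be obtained almost as directly?}

For independent curves, \citet{CaiYuan2011} determined the minimax $L^2$-rates on both sides of the sparse-to-dense transition. Uniform rates for local smoothers are due to \citet{LiHsing2010} and \citet{ZhangWang2016}, and \citet{Guo2025} gave non-asymptotic bounds under sub-Gaussian conditions. In scalar regression, the sup-norm theory of spline least squares was developed by \citet{Huang2003}, \citet{Belloni2015} and \citet{ChenChristensen2015}; see \citet{Peng2026} for a recent treatment of i.i.d.\ samples.

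Under spatial dependence, \citet{KurisuMatsuda2024} studied series regression and \citet{ZhangLi2022} studied functional principal components. The results that concern us are those of \citet{DetteHu2026}, who obtained uniform rates for three spline estimators of the mean under increasing-domain and infill sampling. In their model the data are
\begin{equation}\label{eq:model}
Y_{ij}=m(S_i,T_{ij})+X(S_i,T_{ij})+\sigma(S_i,T_{ij})\varepsilon_{ij},
\qquad 1\le i\le m_n,\quad 1\le j\le N_i,
\end{equation}
with sites $S_i\in\R^d$, random times $T_{ij}\in[0,1]$, a centered random field $X$ and measurement errors $\varepsilon_{ij}$. Their main theorem (Theorem~3.6) treats a mean that is the same at all sites. Their Theorems~3.11, 3.13 and~3.16 treat a mean that varies in space.

The central step is a maximal inequality for the score. The original proof, which is the only one we know, conditions on the field. It splits the score into an integral of $X$ and a sampling fluctuation, and extends the sub-Gaussian assumption from finite sums to integrals by approximation. It then controls the conditional variance of the fluctuation by a concentration inequality in Hilbert space, truncates the field, applies a conditional Bernstein inequality and removes the truncation. Measurement errors and approximation residuals need further bounds.

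We condition on the times instead. A score coordinate is then a finite linear combination of field values and errors, so the sub-Gaussian assumption applies as stated. Its conditional variance is bounded by a multiple of
\[
Q=\sum_{v,w}\kappa_{vw}\xi_v\xi_w ,
\]
where $v,w$ index measurements, $\kappa_{vw}$ measures the dependence between their sites, and the $\xi_v\in[0,1]$ are independent values of one B-spline. The diagonal and off-diagonal parts of $\E Q$ produce the two sample sizes. Bounding $Q$ through the operator norm of $\kappa$ would lose this distinction. We keep it by estimating $\E Q^k$ one factor at a time, with $k$ of the order of the logarithm of the number of coordinates. The approximation error is handled deterministically in the normal equations.

The tools are classical. Conditioning on the design is routine in regression. The induction over moments is the method that \citet{JOR2004} used for subgraph counts; see \citet[proof of Theorem~2.1]{JansonRucinski2011} for a version close to ours, and \citet{Zhou2019} for other bounds on quadratic forms in Bernoulli variables. Sup-norm stability of spline least squares goes back to \citet{DDW1975} and \citet{deBoor1976}, and to \citet{Huang2003} for random designs. The underlying bound for inverses of banded matrices is known from \citet{DMS1984}, and we prove it with exponential weights in the manner of \citet{CombesThomas1973}. The net and the Voronoi cells in the last two proofs follow \citet{DetteHu2026}, but none of their lemmas is used. Our contribution is to show that conditioning and one moment bound give the full dependence-adjusted rates.

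Section~\ref{sec:framework} defines the estimators and Section~\ref{sec:theory} states the results. All proofs follow the references. The main theorem needs the three lemmas of Section~\ref{sec:lemmas} and the first proof of Section~\ref{sec:proofs}.

\section{Statistical framework and methodology}\label{sec:framework}

We use the setting and notation of \citet{DetteHu2026}. The distinct sites $S_i$, the counts $N_i$ and the measurable function $\sigma$ are deterministic, and each curve $X(s,\cdot)$ is a jointly measurable process. Put $M_{1,n}=\sum_iN_i$, $M_{2,n}=\sum_iN_i(N_i-1)$ and $\bar N_n=M_{1,n}/m_n$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

\begin{assumption}[Time design]\label{ass:time}
The times $T_{ij}$ are i.i.d., with a density satisfying $c\le f_T\le C$ on $[0,1]$, and the family $(T_{ij})$ is independent of $X$. The family $(\varepsilon_{ij})$ is i.i.d.\ and centered, and is independent of $X$ and of the times.
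\end{assumption}

Let $\bB=(B_1,\dots,B_{K_m})^\top$ be the normalized B-splines of fixed order $p\ge2$ on $[0,1]$ with $J_m\ge1$ quasi-uniform interior knots, so that $K_m=J_m+p$. Each minimizer below is unique with probability tending to one, as the proofs show.

\subsection{Stationary mean}

If $m(s,t)=m(t)$, the pooled estimator is $\hat m(t)=\bB(t)^\top\hat\theta$, where $\hat\theta$ minimizes
\[
\sum_{i,j}\{Y_{ij}-\bB(T_{ij})^\top\theta\}^2 .
\]

\subsection{Locally stationary mean}

Now let the sites lie in $\prod_{r=1}^d[0,L_{r,n}]$. Write $L_n=(\prod_rL_{r,n})^{1/d}$, and let $U_i=(S_{ir}/L_{r,n})_{r\le d}$ be the rescaled sites. The target is a function $M$ on $[0,1]^d\times[0,1]$ for which $M(U_i,t)$ is close to $m(S_i,t)$.

\subsubsection{Local-kernel estimator}

Take a Lipschitz kernel $K\ge0$ with compact support and a bandwidth $a_n\downarrow0$, and set $W_i(u)=K\{(U_i-u)/a_n\}$. The estimator is $\hat M(u,t)=\bB(t)^\top\hat\theta(u)$, where $\hat\theta(u)$ minimizes
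\[
\sum_{i,j}W_i(u)\{Y_{ij}-\bB(T_{ij})^\top\theta\}^2 .
\]

\subsubsection{Tensor-product spatial-spline estimator}

Let $\bA$ be the vector of the $K_s\asymp J_s^d$ normalized tensor-product B-splines on $[0,1]^d$ of fixed order $p_s\ge2$, with $J_s$ quasi-uniform subintervals per coordinate. The estimator is $\hat M^{\mathrm{sp}}(u,t)=\{\bA(u)\otimes\bB(t)\}^\top\hat\theta$, where $\hat\theta$ minimizes
\[
\sum_{i,j}\big[Y_{ij}-\{\bA(U_i)\otimes\bB(T_{ij})\}^\top\theta\big]^2 .
\]

\section{Theoretical guarantees}\label{sec:theory}

Let $\beta_X(r)$ be the supremum of the $\beta$-mixing coefficient between the two curves $X(s,\cdot)$ and $X(s',\cdot)$, over all $s\ne s'$ with $\|s-s'\|_2\ge r$, and over $n$ if the field depends on $n$. The dependence factor and the effective number of curves are
\[
\Theta_n=1+\max_i\sum_{k\ne i}\beta_X(\|S_i-S_k\|_2)^{1/2},
\qquad
\meff=m_n/\Theta_n .
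\]
We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. For an integer $q\ge0$ and $0<\nu\le1$, the H\"older space $C^{q,\nu}$ consists of the functions on $[0,1]$ whose $q$th derivative is $\nu$-H\"older, with the usual norm. Temporal smoothness is measured by $q_m^*=q_m+\nu_m$, and we take $p\ge q_m^*+1$ throughout.

\begin{assumption}[Uniform tails]\label{ass:tails}
The quantities $\|X(s,t)\|_{\psi_2}$, $\|\varepsilon_{ij}\|_{\psi_2}$ and $|\sigma(s,t)|$ are at most $C$. Every finite linear combination $Z$ of values of $X$, with deterministic points and coefficients, satisfies $\|Z\|_{\psi_2}^2\le C\Var(Z)$.
\end{assumption}

\subsection{Stationary mean}

\begin{assumption}[Leverage]\label{ass:leverage}
We have $\max_iN_i\le C\bar N_n$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:leverage} hold, and let $m(s,t)=m(t)$ with $m\in C^{q_m,\nu_m}$. If $J_m\log K_m/M_{1,n}\to0$, then
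\begin{equation}\label{eq:main}
\sup_{t\in[0,1]}|\hat m(t)-m(t)|
=O_p\left(J_m^{-q_m^*}
+\sqrt{\log K_m\Big(\frac{J_m}{M_{1,n}}+\frac1{\meff}\Big)}
+\frac{J_m(\log K_m)^{3/2}}{M_{1,n}}\right).
\end{equation}
\end{theorem}

All these hypotheses are among those of Theorem~3.6 of \citet{DetteHu2026}, whose growth condition reads $x^{1/2}+x\to0$ with $x=J_m\log K_m/M_{1,n}$. That theorem assumes in addition that $J_m\to\infty$, that an expanding domain contains one site in each cell of a grid of mesh $\delta_n=O(1)$, and that $\beta_X(r)\le C(1+r)^{-\alpha_\beta}$ for some $\alpha_\beta>2d$. Its conclusion follows from \eqref{eq:main} by comparing terms.

\begin{corollary}[Theorem~3.6 of Dette and Hu]\label{cor:source}
Add these conditions to those of Theorem~\ref{thm:main}, and put $b_n=(e+K_m+\meff)^{2/\alpha_\beta}$. Then
\begin{align*}
\sup_{t\in[0,1]}|\hat m(t)-m(t)|
=O_p\Bigg(J_m^{-q_m^*}
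&+\sqrt{\log K_m\Big[\frac{J_m}{M_{1,n}}+\frac{M_{2,n}+(\Theta_n-1)(M_{1,n}+M_{2,n})}{M_{1,n}^2}\Big]}\\
&+\frac{J_m\delta_n^{-d}b_n^d\log K_m}{m_n}\Bigg).
\end{align*}
\end{corollary}

\begin{remark}[Phase transition]
The third term of \eqref{eq:main} is at most $\{J_m(\log K_m)^2/M_{1,n}\}^{1/2}$ times the second. In particular, if $M_{1,n}\to\infty$ and $J_m\asymp\min\{M_{1,n}^{1/(2q_m^*+1)},\meff^{1/(2q_m^*)}\}$, the error is
\[
O_p\Big(\sqrt{\log K_m}\,\big\{M_{1,n}^{-q_m^*/(2q_m^*+1)}+\meff^{-1/2}\big\}\Big).
\]
The two summands balance at $\bar N_n\asymp\meff^{1/(2q_m^*)}/\Theta_n$, the boundary found by \citet{DetteHu2026}. To discard their remainder, they impose in their Corollary~3.7 the further condition
\[
\delta_n^{-d}b_n^dJ_m\big\{\log K_m/[m_n(\Theta_n+J_m/\bar N_n)]\big\}^{1/2}\to0 .
\]
It is not needed here. This is a real gain: for $\delta_n\asymp\Theta_n\asymp1$ the left side is at least $c\,m_n^{2d/\alpha_\beta-1/2}$, so the condition excludes $\alpha_\beta\le4d$.
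\end{remark}

\subsection{Locally stationary mean}

For the other estimators, each score coordinate uses only a fraction $\phi$ of the sites. With $\ell$ denoting a logarithmic factor, define
\begin{equation}\label{eq:rho}
\rho_n(\phi,\ell)=\sqrt{\frac{\ell}{\phi}\Big(\frac{J_m}{M_{1,n}}+\frac1{\meff}\Big)}
+\frac{J_m\ell^{3/2}}{\phi M_{1,n}} .
\end{equation}
The stochastic part of \eqref{eq:main} is $\rho_n(1,\log K_m)$.

\begin{assumption}[Balanced counts and local stationarity]\label{ass:local}
We have $c\bar N_n\le N_i\le C\bar N_n$ for all $i$. For some $\gamma_u\in(0,1]$ and all $i,t,u,u'$,
\begin{gather*}
|m(S_i,t)-M(U_i,t)|\le CL_n^{-1},\qquad \|M(u,\cdot)\|_{C^{q_m,\nu_m}}\le C,\\
|M(u,t)-M(u',t)|\le C\|u-u'\|_2^{\gamma_u}.
\end{gather*}
\end{assumption}

\subsubsection{Local-kernel estimator}

\begin{theorem}\label{thm:kernel}
Let Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:local} hold, and consider either of two cases:
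\begin{itemize}
\item[(a)] $\cU=\{u_0\}$ with $u_0\in(0,1)^d$, and $\ell=\log K_m$;
\item[(b)] $\cU=[c_0,1-c_0]^d$ with $0<c_0<1/2$, and $\ell=\log(K_m/a_n)$.
\end{itemize}
If $\sum_iW_i(u)\asymp m_na_n^d$ uniformly on $\cU$ and $J_m\ell/(a_n^dM_{1,n})\to0$, then
\[
\sup_{u\in\cU}\sup_{t\in[0,1]}|\hat M(u,t)-M(u,t)|
=O_p\big\{J_m^{-q_m^*}+a_n^{\gamma_u}+L_n^{-1}+\rho_n(a_n^d,\ell)\big\}.
\]
\end{theorem}

\subsubsection{Spatial-spline estimator}

\begin{assumption}[Spatial smoothness and design]\label{ass:spline}
As a function of any one spatial coordinate, $M$ is bounded in $C^{q_u,\nu_u}$ uniformly in its other arguments, and $p_s\ge q_u^*+1$, where $q_u^*=q_u+\nu_u$. The quantities
\[
h_{U,n}=\sup_{u\in[0,1]^d}\min_i\|u-U_i\|_2,
\qquad q_{U,n}=\tfrac12\min_{i\ne k}\|U_i-U_k\|_2
\]
satisfy $h_{U,n}\le Cq_{U,n}$ and $J_sh_{U,n}\to0$.
\end{assumption}

\begin{theorem}\label{thm:spline}
Let Assumptions~\ref{ass:time}, \ref{ass:tails}, \ref{ass:local} and~\ref{ass:spline} hold, and put $\ell=\log(K_sK_m)$. If $J_s^dJ_m\ell/M_{1,n}\to0$, then
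\[
\sup_{u\in[0,1]^d}\sup_{t\in[0,1]}|\hat M^{\mathrm{sp}}(u,t)-M(u,t)|
=O_p\big\{J_s^{-q_u^*}+J_m^{-q_m^*}+L_n^{-1}+\rho_n(J_s^{-d},\ell)\big\}.
\]
\end{theorem}

\begin{remark}
These results contain Theorems~3.11, 3.13 and~3.16 of \citet{DetteHu2026}. The hypotheses there imply ours, and each growth condition there is equivalent to $J_m\ell/(\phi M_{1,n})\to0$. The rates differ only in the last term of \eqref{eq:rho}, for which they have $J_m\delta_n^{-d}b_n^d\ell/(\phi m_n)$ with $b_n=(e+p_n+\meff)^{2/\alpha_\beta}$. Here $p_n$ equals $K_m$, $K_m|\cU_n|$ and $K_sK_m$, respectively, where $\cU_n$ is an $(a_n^{2d+2}/J_m)$-net of $\cU$. In each case $p_n\ge ce^\ell$, so \eqref{eq:compare} below shows that our term is at most a constant times theirs.
\end{remark}

\section{Concluding remarks}

Spatial dependence enters the proof at one place, through the row sums of a matrix that dominates the covariances of the field. The theorems therefore hold without mixing whenever $\sup_{t,t'}|\Cov\{X(S_i,t),X(S_k,t')\}|\le C\kappa_{ik}$ for a symmetric matrix $\kappa$ with entries in $[0,1]$, unit diagonal and row sums at most $\Theta_n$. Like the original proof, ours relies on the joint sub-Gaussian condition in Assumption~\ref{ass:tails}. We have not considered weaker tail conditions or lower bounds.

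\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI system.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}
\section*{Supplementary materials}

\section{Technical lemmas}\label{sec:lemmas}

We quote only textbook facts, all of which the original proof also draws on. The first three concern B-splines of order $p\ge2$ with $J$ quasi-uniform knots; see \citet[Chapters~IX--XII]{deBoor2001} and \citet[Chapters~4 and~6]{Schumaker2007}.
\begin{itemize}
\item[(B1)] The $B_a$ are nonnegative and sum to one. Each is $CJ$-Lipschitz and supported on an interval of length at most $C/J$, and $B_aB_b=0$ for $|a-b|\ge p$.
\item[(B2)] The eigenvalues of $J\int_0^1\bB\bB^\top$ lie in $[c,C]$.
\item[(B3)] There is a linear map $\Pi$ from $C[0,1]$ to the spline space with $\|\Pi f\|_\infty\le C\|f\|_\infty$ and, for $q<p$, $\|f-\Pi f\|_\infty\le CJ^{-q-\nu}\|f\|_{C^{q,\nu}}$.
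\end{itemize}
The others are the covariance inequality for mixing variables \citep{Davydov1968,Rio1993}, two properties of the sub-Gaussian norm, and Bernstein's inequality \citep[Propositions~2.5.2 and~2.6.1, Theorem~2.8.4]{Vershynin2018}.
\begin{itemize}
\item[(P1)] If $Z,Z'$ have $\beta$-mixing coefficient $\beta$, then $|\Cov(Z,Z')|\le C\beta^{1/2}\|Z\|_{L^4}\|Z'\|_{L^4}$.
\item[(P2)] We have $\E Z^{2k}\le(Ck\|Z\|_{\psi_2}^2)^k$ for integers $k\ge1$. For independent centered variables, $\|\sum_vZ_v\|_{\psi_2}^2\le C\sum_v\|Z_v\|_{\psi_2}^2$.
\item[(P3)] If $Z$ is a sum of independent $[0,1]$-valued variables and $x>0$, then $\PP(|Z-\E Z|>x)\le2\exp\{-x^2/(2\E Z+x)\}$.
\end{itemize}

From now on $v$ and $w$ range over the measurements $(i,j)$. For $v=(i,j)$ we write $S_v=S_i$, $U_v=U_i$ and $W_v=W_i$, so that
\[
Y_v=m(S_v,T_v)+\zeta_v,\qquad \zeta_v=X(S_v,T_v)+\sigma(S_v,T_v)\varepsilon_v .
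\]

\begin{lemma}\label{lem:moment}
Let $(\xi_v)$ be finitely many independent $[0,1]$-valued variables with means $\pi_v$, and let $\kappa$ be a symmetric matrix with entries in $[0,1]$. Suppose that $\sum_v\pi_v\le\mu$ and $\max_v\sum_w\kappa_{vw}\pi_w\le\Delta$. Then $Q=\sum_{v,w}\kappa_{vw}\xi_v\xi_w$ satisfies, for every integer $k\ge1$,
\[
\|Q\|_{L^k}\le R:=\mu+\mu\Delta+4k\Delta+4k^2 .
\]
\end{lemma}

\begin{proof}
Let $P$ be a monomial in the variables indexed by a set $F$ with $|F|\le2k$. In the product $\xi_v\xi_w$, bound each factor with index in $F$ by one. The remaining factors are independent of $P$, and $\xi_v^2\le\xi_v$. Hence
\[
\E(P\xi_v\xi_w)\le\big[\pi_v\mathbf 1\{v=w\}+\{\pi_v+\mathbf 1_F(v)\}\{\pi_w+\mathbf 1_F(w)\}\big]\,\E P .
\]
Multiplying by $\kappa_{vw}$ and summing gives
\[
\E(PQ)\le(\mu+\mu\Delta+2|F|\Delta+|F|^2)\,\E P\le R\,\E P .
\]
For $1\le j\le k$, the power $Q^{j-1}$ is a nonnegative combination of such monomials. Thus $\E Q^j\le R\,\E Q^{j-1}$, and $\E Q^k\le R^k$.
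\end{proof}

In the next lemma, $\lambda$ is the order of the number of measurements that enter one score coordinate.

\begin{lemma}\label{lem:max}
Let Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:leverage} hold. Let $\phi>0$ and $\ell\ge1$ depend on $n$, put $\lambda=\phi M_{1,n}/J_m$, and suppose that $\ell/\lambda\to0$. Consider a family of at most $e^{C\ell}$ vectors $\xi=(\xi_v)$, where each $\xi_v\in[0,1]$ is a deterministic Borel function of $T_v$ and
\begin{equation}\label{eq:local}
\max_v\E\xi_v\le C/J_m,\qquad \sum_v\E\xi_v\le C\lambda .
\end{equation}
Then
\[
\max_\xi\frac1\lambda\Big|\sum_v\xi_v\zeta_v\Big|=O_p\{\rho_n(\phi,\ell)\},
\qquad
\max_\xi\frac1\lambda\Big|\sum_v(\xi_v-\E\xi_v)\Big|=o_p(1).
\]
\end{lemma}

\begin{proof}
Put $\kappa_{vw}=1$ if $S_v=S_w$, and $\kappa_{vw}=\beta_X(\|S_v-S_w\|_2)^{1/2}$ otherwise. By (P1) and Assumption~\ref{ass:tails},
\[
|\Cov\{X(S_v,t),X(S_w,t')\}|\le C\kappa_{vw}\qquad\text{for all }t,t' .
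\]
Fix $\xi$, and let $Z_\xi=\sum_v\xi_v\zeta_v$ and $Q=\sum_{v,w}\kappa_{vw}\xi_v\xi_w$. Condition on all the times. This fixes $\xi$ and leaves the laws of the field and of the errors unchanged. By Assumption~\ref{ass:tails}, the field part of $Z_\xi$ has squared conditional $\psi_2$-norm at most $CQ$. By (P2) so does the error part, since $\sum_v\xi_v^2\le Q$. Therefore $\E\{Z_\xi^{2k}\mid(T_v)\}\le(CkQ)^k$, and taking expectations gives
\[
\|Z_\xi\|_{L^{2k}}^2\le Ck\|Q\|_{L^k}.
\]
The row sums of $\kappa$ are at most $\Theta_n\max_iN_i\le CM_{1,n}/\meff$. Hence Lemma~\ref{lem:moment} applies with $\mu=C\lambda$ and $\Delta=C\lambda/(\phi\meff)$. With $k=\lceil\ell\rceil=O(\lambda)$ it yields
\[
\|Z_\xi\|_{L^{2k}}^2\le C\ell\Big(\lambda+\frac{\lambda^2}{\phi\meff}+\ell^2\Big)\le C\lambda^2\rho_n(\phi,\ell)^2 .
\]
The family has at most $e^{Ck}$ members, so
\[
\E\max_\xi|Z_\xi|\le\Big(\sum_\xi\E Z_\xi^{2k}\Big)^{1/(2k)}\le C\lambda\rho_n(\phi,\ell).
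\]
This proves the first claim. By (P3), the second maximum exceeds a fixed $x\in(0,1)$ with probability at most $2\exp(C\ell-cx^2\lambda)$, which tends to zero.
\end{proof}

The last lemma is deterministic. Index vectors and matrices by a finite subset of $\mathbb Z^D$, with the maximum distance $|a-b|$. The main theorem needs only $D=1$. Call $G$ \emph{$r$-banded} if $G_{ab}=0$ for $|a-b|>r$. For a symmetric $r$-banded matrix, the largest absolute entry, the spectral norm and the largest absolute row sum satisfy
\begin{equation}\label{eq:norms}
\|G\|_{\max}\le\|G\|_2\le\|G\|_\infty\le(2r+1)^D\|G\|_{\max}.
\end{equation}
In particular, a symmetric $r$-banded perturbation whose entries are uniformly $o(1)$ moves the eigenvalues by $o(1)$.

\begin{lemma}\label{lem:ls}
Let $\omega_v\ge0$, and let each vector $z_v$ have nonnegative entries summing to one. Put
\[
G=\sum_v\omega_vz_vz_v^\top,\qquad g=\sum_v\omega_vz_v\zeta_v ,
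\]
and suppose that $G$ is $r$-banded with eigenvalues in $[c_1,c_2]$, where $c_1>0$. Let $\hat\theta$ minimize $\sum_v\omega_v(Y_v-z_v^\top\theta)^2$. If $|m(S_v,T_v)-z_v^\top\theta^*|\le\eta$ whenever $\omega_v>0$, then
\[
\|\hat\theta-\theta^*\|_\infty\le C(\eta+\|g\|_\infty),
\]
where $C$ depends only on $c_1,c_2,r$ and $D$.
\end{lemma}

\begin{proof}
Put $x=\hat\theta-\theta^*$. The normal equations read
\[
Gx=g+\sum_v\omega_vz_v\{m(S_v,T_v)-z_v^\top\theta^*\}.
\]
The vector $\sum_v\omega_vz_v$ lists the row sums of $G$, and $\|G\|_\infty\le C$ by \eqref{eq:norms}. Hence $\|Gx\|_\infty\le\|g\|_\infty+C\eta$, and it suffices to show that $\|x\|_\infty\le C\|Gx\|_\infty$.

Choose $a_0$ with $|x_{a_0}|=\|x\|_\infty$. For $\tau\in(0,1)$ put $\tau_a=\tau^{|a-a_0|}$ and $y_a=\tau_ax_a$, so that $\|y\|_2\ge\|x\|_\infty$. If $G_{ab}\ne0$, then $|\tau_a/\tau_b-1|\le\tau^{-r}-1$. For $\tau$ close enough to one, depending only on $c_1,c_2,r,D$, we get
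\[
\sum_a\tau_a^2x_a(Gx)_a=\sum_{a,b}\frac{\tau_a}{\tau_b}G_{ab}y_ay_b
\ge\big\{c_1-(\tau^{-r}-1)\|G\|_\infty\big\}\|y\|_2^2\ge\frac{c_1}2\|x\|_\infty^2 .
\]
The left side is at most $\|x\|_\infty\|Gx\|_\infty\sum_{a\in\mathbb Z^D}\tau^{2|a|}$, and the series converges.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

In each proof, $\lambda=\phi M_{1,n}/J_m$, and $G$ and $g$ are as in Lemma~\ref{lem:ls}. By (B1), all Gram matrices are banded with fixed bandwidth, and the supremum norm of a spline is at most its largest absolute coefficient. By (B2) and Assumption~\ref{ass:time}, the eigenvalues of $\Gamma=J_m\int_0^1\bB\bB^\top f_T$ lie in $[c,C]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\phi=1$, $\ell=\log K_m$, $z_v=\bB(T_v)$ and $\omega_v=1/\lambda$, so that $\E G=\Gamma$. By (B1), the $K_m+K_m^2$ vectors $(B_a(T_v))_v$ and $(B_a(T_v)B_b(T_v))_v$ satisfy \eqref{eq:local}. Lemma~\ref{lem:max} gives
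\begin{equation}\label{eq:two}
\|g\|_\infty=O_p\{\rho_n(\phi,\ell)\},\qquad \|G-\E G\|_{\max}=o_p(1).
\end{equation}
By \eqref{eq:norms}, the eigenvalues of $G$ lie in $[c/2,2C]$ with probability tending to one. On this event apply Lemma~\ref{lem:ls}, taking for $\theta^*$ the coefficient vector of $\Pi m$. By (B3) we may use $\eta=CJ_m^{-q_m^*}$. Thus
\[
\sup_t|\hat m(t)-m(t)|\le\eta+\|\hat\theta-\theta^*\|_\infty=O_p\big\{J_m^{-q_m^*}+\rho_n(1,\log K_m)\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
We have $M_{1,n}+M_{2,n}=\sum_iN_i^2\ge M_{1,n}^2/m_n$. For $J_m\ge2$, the square bracket in the corollary therefore equals
\[
\frac{J_m-1}{M_{1,n}}+\frac{\Theta_n\sum_iN_i^2}{M_{1,n}^2}\ge\frac{J_m}{2M_{1,n}}+\frac1{\meff}.
\]
Next, $\delta_n\le C$ and $\bar N_n\ge c\max_iN_i\ge c$. Also $b_n^d\ge ce^{2d\ell/\alpha_\beta}\ge c\sqrt\ell$. Consequently
\begin{equation}\label{eq:compare}
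\frac{J_m\ell^{3/2}}{\phi M_{1,n}}\le C\,\frac{J_m\delta_n^{-d}b_n^d\,\ell}{\phi\,m_n}.
\end{equation}
With $\phi=1$ and $\ell=\log K_m$, each term of \eqref{eq:main} is at most a constant times the corresponding term in the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Multiplying $K$ by a constant, we may assume $K\le1$. Take $\phi=a_n^d$, $z_v=\bB(T_v)$ and $\omega_v=W_v(u)/\lambda$, and write $G(u)$ and $g(u)$. Balanced counts give $\sum_vW_v(u)\asymp\phi M_{1,n}$. Hence $\E G(u)$ is $\Gamma$ times a scalar in $[c,C]$, uniformly on $\cU$.

Choose an $(a_n^{d+2}/J_m)$-net in $\cU$ with at most $e^{C\ell}$ points; in case (a) it is $\{u_0\}$. For $u'$ in the net, multiply the $v$th entry of each vector in the proof of Theorem~\ref{thm:main} by $W_v(u')$. The resulting vectors satisfy \eqref{eq:local}, so \eqref{eq:two} holds uniformly on the net. For $u\in\cU$ and a nearest net point $u'$,
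\[
\lambda^{-1}|W_v(u)-W_v(u')|\le\frac{Ca_n^{d+1}}{\lambda J_m}=\frac{Ca_n}{M_{1,n}} .
\]
Since $\E|\zeta_v|\le C$, it follows uniformly in $u$ that
\[
\|G(u)-G(u')\|_{\max}\le Ca_n,\qquad
\|g(u)-g(u')\|_\infty\le\frac{Ca_n}{M_{1,n}}\sum_v|\zeta_v|=O_p(a_n).
\]
Thus $\sup_u\|g(u)\|_\infty=O_p\{\rho_n(\phi,\ell)+a_n\}$, and with probability tending to one all $G(u)$ have their eigenvalues in a fixed interval $[c,C]$.

Apply Lemma~\ref{lem:ls} at each $u$, with $\theta^*$ the coefficient vector of $\Pi M(u,\cdot)$. If $W_v(u)>0$, then $\|U_v-u\|_2\le Ca_n$. Assumption~\ref{ass:local} and (B3) therefore allow $\eta=C(J_m^{-q_m^*}+a_n^{\gamma_u}+L_n^{-1})$. The theorem follows because $a_n\le a_n^{\gamma_u}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spline}]
Take $\phi=J_s^{-d}$, $z_v=\bA(U_v)\otimes\bB(T_v)$ and $\omega_v=1/\lambda$, with indices in $\mathbb Z^{d+1}$. Then
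\[
\E G=H\otimes\Gamma,\qquad H=J_s^d\sum_i\frac{N_i}{M_{1,n}}\bA(U_i)\bA(U_i)^\top .
\]
We first show that the eigenvalues of $H$ lie in $[c,C]$ for large $n$. The Voronoi cell $V_i$ of $U_i$ in $[0,1]^d$ lies within distance $h_{U,n}$ of $U_i$. It contains every point of the cube at distance less than $q_{U,n}$ from $U_i$. All cells thus have volume of order $h_{U,n}^d$, and since they partition the cube, $|V_i|\asymp1/m_n\asymp N_i/M_{1,n}$. It therefore suffices to consider $H'=J_s^d\sum_i|V_i|\bA(U_i)\bA(U_i)^\top$. The matrix $H_0=J_s^d\int\bA\bA^\top$ is a Kronecker product of matrices as in (B2), so its eigenvalues lie in $[c,C]$. Moreover,
\[
(H'-H_0)_{ab}=J_s^d\sum_i\int_{V_i}\{A_a(U_i)A_b(U_i)-A_a(u)A_b(u)\}\,du .
\]
By (B1), the integrand is bounded in absolute value by $CJ_sh_{U,n}$. It vanishes unless $u$ is within $h_{U,n}$ of the support of $A_a$, and such $u$ form a set of volume at most $CJ_s^{-d}$. Hence $\|H'-H_0\|_{\max}\le CJ_sh_{U,n}\to0$, and the claim follows from \eqref{eq:norms}.

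The eigenvalues of $\E G$ thus lie in $[c,C]$, and $\sum_v\E z_{v,a}=\lambda\sum_b\E G_{ab}\le C\lambda$ by \eqref{eq:norms}. Also $\E z_{v,a}\le C/J_m$ by (B1). So the vectors $(z_{v,a})_v$ and $(z_{v,a}z_{v,b})_v$ satisfy \eqref{eq:local}, and Lemma~\ref{lem:max} gives \eqref{eq:two}.

Finally, let $\Pi_r$ be the map from (B3) acting on the $r$th argument of $M$, and let $\theta^*$ be the coefficient vector of $\Pi_1\cdots\Pi_{d+1}M$. The difference
\[
M-\Pi_1\cdots\Pi_{d+1}M=\sum_{r=1}^{d+1}\Pi_1\cdots\Pi_{r-1}(M-\Pi_rM)
\]
has supremum norm at most $C(J_s^{-q_u^*}+J_m^{-q_m^*})$. Lemma~\ref{lem:ls} with $\eta=C(J_s^{-q_u^*}+J_m^{-q_m^*}+L_n^{-1})$ now completes the argument as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
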